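\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eqG}{=_G}
\DeclareMathOperator{\al}{alph}

\begin{document}
\title{A short proof of the logspace transfer theorem for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert and Kausch showed that a graph product inherits logspace algorithms for the word problem, the geodesic problem and the conjugacy problem from its node groups. We give a short and elementary proof of all three statements. The word problem is decided by a linear recurrence on a fixed number of integers. A reduced word is obtained in a single round, by multiplying the letters that belong to the same coset. Conjugacy is decided by trying polynomially many conjugators. The only theorem on graph products that we quote is the uniqueness of reduced words.
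\end{abstract}

\section{Introduction}

{\noindent\bf Background.}
Let $(L,I)$ be a finite undirected graph whose nodes $\alpha\in L$ carry finitely generated groups $G_\alpha$. The \emph{graph product} $G$, introduced by Green \cite{Green}, arises from the free product of these node groups by letting $G_\alpha$ commute with $G_\beta$ for every edge $(\alpha,\beta)\in I$. Examples are free and direct products, graph groups (all $G_\alpha=\Z$) and right-angled Coxeter groups (all $G_\alpha=\Z/2\Z$). Let $\Sigma$ be the union of finite symmetric generating sets of the node groups. We are concerned with the following tasks, whose inputs are words over $\Sigma$.
\begin{enumerate}
\item {\bf Word problem.} Decide whether a word represents $1$.
\item {\bf Geodesic problem.} Find a \emph{geodesic}, that is, a word of least length for the same group element. If $\Sigma$ is ordered, find the lexicographically least geodesic, called the \emph{shortlex normal form}.
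\item {\bf Conjugacy problem.} Decide whether two words represent conjugate elements.
\end{enumerate}

Lipton and Zalcstein \cite{LZ} solved the word problem of finitely generated groups of integer matrices in logspace. This covers graph groups \cite{Humphries,HW,DJ}, and shortlex normal forms in graph groups are computable in logspace by \cite{DKL}. Waack \cite{Waack} treated the word problem of free products. Diekert and Kausch \cite{DK} then settled all three problems for arbitrary graph products. Later work refines the bounds in terms of circuit classes and allows the graph to be part of the input; see Kausch's thesis \cite{Kausch}, for which we rely on the account in \cite{LSW}. We do not reprove these refinements.

\medskip
{\noindent\bf Results.}
We give a new proof of the main result of \cite{DK}.
\begin{quote}\em
For each of the three problems: if it is solvable in logspace in every node group, then it is solvable in logspace in $G$.
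\end{quote}
The three parts are Theorem~\ref{thm:wp}, Corollary~\ref{cor:geo} and Theorem~\ref{thm:cp}. For shortlex normal forms we allow any linear order on $\Sigma$.

For the word problem, the proof in \cite{DK} decomposes $G$ inductively into amalgamated products. Guided by Bass--Serre theory, it rewrites the input in two successive kernels and constructs a basis of a free subgroup. We use no decomposition and no kernel: each input letter is replaced by an integer, and these integers drive one linear recurrence. Reduced words are computed in \cite{DK} by one round of block replacements for each node. We write down the reduced word directly. For conjugacy, \cite{DK} locates a cyclically reduced conjugate inside the square of the input, and then combines Levi's lemma, Duboc's theorem on transpositions and pattern matching in dependence graphs. We replace all of this by two exhaustive searches through subwords described by $\abs L$ counters.

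Several ingredients have earlier sources, although we prove what we need of them. The substitution \eqref{eq:k} is the map of Leary and Petrosyan \cite[Prop.~4.1]{LP} with target groups $\Z$. They use it to refine Kim's observation \cite{Kim} that the kernel of $G\to\prod_\alpha G_\alpha$ depends only on the graph and the cardinalities of the node groups. Our point is that the map can be chosen, depending on the input, so that it is computable in logspace. The matrices in Section~\ref{sec:wp} are adapted from the Tits representation of a Coxeter group containing a graph group \cite{HW,DJ}, and evaluation modulo small numbers is the method of \cite{LZ}. The walls in Section~\ref{sec:red} are the hyperplanes of \cite{Gen17}. Descriptions of conjugacy in graph products can be found in \cite{Ferov,Gen19}. The exponent $\abs L$ in Proposition~\ref{prop:conj} goes back to Duboc \cite{Duboc} and is used in \cite{DK}, too. Describing the prefixes of a trace by counters, and the greedy construction of its lexicographic normal form, are standard in trace theory \cite{DR}.

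\section{Notation}\label{sec:not}

{\noindent\bf Graphs.}
The relation $I\subseteq L\times L$ is irreflexive and symmetric, and $D$ is its complement. Nodes $\alpha,\beta$ are \emph{independent} if $(\alpha,\beta)\in I$ and \emph{dependent} otherwise. Distinct dependent nodes are called \emph{neighbors}.

{\noindent\bf Groups.}
We may assume that no node group is trivial. Let $\Gamma_\alpha=G_\alpha\setminus\{1\}$, and let $\Sigma_\alpha\subseteq\Gamma_\alpha$ be the given generating set of $G_\alpha$. The disjoint unions of these sets are $\Gamma$ and $\Sigma$. Elements of $\Gamma_\alpha$ are \emph{letters} of \emph{type} $\alpha$. Letters are called (in)dependent if their types are. For $u,v\in\Gamma^*$ we write $u\eqG v$ for equality in $G$, $u\sim v$ for conjugacy in $G$, and $\ov u$ for the inverse word. If all letters of $u$ have one type, then $[u]$ is their product, which is a letter or the empty word.

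For $A\subseteq L$ let $G_A$ be the graph product over $A$, and let $\pi_A$ erase the letters whose type is not in $A$. We abbreviate $\pi_{\{\alpha\}}$ by $\pi_\alpha$. The map $\pi_A$ induces a retraction $G\to G_A$. Hence $G_A\le G$, a word $w$ represents an element of $G_A$ if and only if $w\eqG\pi_A(w)$, and elements of $G_A$ that are conjugate in $G$ are conjugate in $G_A$.

{\noindent\bf Words.}
We write $\abs w_\alpha$ for the number of letters of type $\alpha$ in $w$, and $\al(w)$ for the set of types that occur. A \emph{swap} exchanges two adjacent independent letters, and $u\equiv v$ means that swaps transform $u$ into $v$. Swaps never change the relative order of dependent letters.

A \emph{redex} is a factor $atb$ where $a,b$ are letters of the same type and all letters of the word $t$ are independent of them. A \emph{merge} replaces it by $t[ab]$. A word without a redex is \emph{reduced}. This property depends only on the sequence of types, passes to factors, and is preserved by swaps.

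\begin{proposition}[{\cite[Thm.~3.9]{Green}; see also \cite{HW}}]\label{prop:nf}
If $u,v\in\Gamma^*$ are reduced and $u\eqG v$, then $u\equiv v$.
\end{proposition}

Every word $w$ can be made reduced by merges. So if $r$ is reduced and $r\eqG w$, then
\begin{equation}\label{eq:min}
\abs r_\alpha\le\abs w_\alpha\text{ for all }\alpha\in L,
\qquad\text{and}\qquad
\abs r=\abs w\text{ implies }r\equiv w.
\end{equation}

For $k\in\N^L$ the \emph{cut} $w|_k$ is the subword of $w$ that keeps the first $k_\alpha$ letters of each type $\alpha$ (all of them, if there are fewer). If $u\equiv v$, then $u|_k\equiv v|_k$.

{\noindent\bf Complexity.}
The group $G$ is fixed, so $\abs L$ is a constant. A letter of $\Gamma_\alpha$ is stored as a bracketed word over $\Sigma_\alpha$. Logspace computable functions are closed under composition. Therefore a logspace algorithm may call a logspace subroutine on any word that it can produce from its input and its work tape. In particular, with $\abs L$ counters it can apply a subroutine to every cut of a word.

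\section{The word problem}\label{sec:wp}

\begin{theorem}\label{thm:wp}
If every $G_\alpha$ has its word problem in logspace, then so does $G$.
\end{theorem}

We compute with integer vectors $(\xi_\alpha,\eta_\alpha)_{\alpha\in L}$. Let $e$ be the vector with all $\xi_\alpha=1$ and all $\eta_\alpha=0$. For $\alpha\in L$ and $k\in\Z$ let $T_\alpha(k)$ be the linear map given by
\[
\eta'_\alpha=\eta_\alpha+k\xi_\alpha,
\qquad
\xi'_\beta=\xi_\beta+2k\eta_\alpha+k^2\xi_\alpha
\quad\text{for all neighbors $\beta$ of $\alpha$,}
\]
with all other coordinates unchanged. Then $T_\alpha(0)$ is the identity, and
\begin{equation}\label{eq:rel}
\begin{aligned}
T_\alpha(\ell)\,T_\alpha(k)&=T_\alpha(k+\ell),\\
T_\beta(\ell)\,T_\alpha(k)&=T_\alpha(k)\,T_\beta(\ell)\qquad\text{for }(\alpha,\beta)\in I.
\end{aligned}
\end{equation}
The first rule amounts to $(k+\ell)^2=k^2+2k\ell+\ell^2$. The second holds because $T_\alpha(k)$ adds a vector that depends only on $\xi_\alpha$ and $\eta_\alpha$, which $T_\beta(\ell)$ does not change, and vice versa.

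\begin{lemma}\label{lem:pp}
Let $a_1\cdots a_n$ be a non-empty reduced word with $a_i\in\Gamma_{\alpha_i}$, and let $k_i$ be integers with $\abs{k_i}\ge4$. Then $T_{\alpha_n}(k_n)\cdots T_{\alpha_1}(k_1)\,e\ne e$.
\end{lemma}

\begin{proof}
We show that the vector obtained after $i$ steps satisfies
\begin{enumerate}[(a)]
\item $\xi_\beta\ge1$ for all $\beta$;
\item $\abs{\eta_\beta}\le\xi_\gamma$ if $\beta$ and $\gamma$ are neighbors;
\item $\abs{\eta_\beta}\le\xi_\beta$ if $a_1\cdots a_i\,b$ is reduced for $b\in\Gamma_\beta$.
\end{enumerate}
This holds for $i=0$. Let the next map be $T_\alpha(k)$. By (c) we have $\abs{\eta_\alpha}\le\xi_\alpha$, so $\abs k\ge4$ gives
\begin{equation}\label{eq:pp}
1\le\xi_\alpha\le\abs{\eta'_\alpha}\le(\abs k+1)\,\xi_\alpha
\le(k^2-2\abs k)\,\xi_\alpha\le 2k\eta_\alpha+k^2\xi_\alpha .
\end{equation}
Thus no $\xi$-coordinate decreases, and (a) is preserved. For a neighbor $\beta$ of $\alpha$, (b) and \eqref{eq:pp} yield
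\[
\abs{\eta'_\beta}=\abs{\eta_\beta}\le\xi_\alpha\le\abs{\eta'_\alpha}\le\xi'_\beta .
\]
Since $\eta_\alpha$ is the only $\eta$-coordinate that changes, this proves (b). It also proves (c) for the neighbors of $\alpha$. For $\beta=\alpha$ the premise of (c) is now false. For $\beta$ independent of $\alpha$, neither its premise nor its conclusion has changed.

By \eqref{eq:pp} the last step produces $\eta'_{\alpha_n}\ne0$, so the result differs from $e$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:wp}]
Take any injective maps $f_\alpha\colon G_\alpha\to4\Z$; they need not be homomorphisms. In a word $w=a_1\cdots a_n$ with $a_i\in\Gamma_{\alpha_i}$, give the $i$-th letter the \emph{weight}
\begin{equation}\label{eq:k}
k_i=f_\alpha\bigl(\pi_\alpha(a_1\cdots a_i)\bigr)-f_\alpha\bigl(\pi_\alpha(a_1\cdots a_{i-1})\bigr),
\qquad\text{where }\alpha=\alpha_i .
\end{equation}
Since $a_i\ne1$, we have $\abs{k_i}\ge4$. Put $T(w)=T_{\alpha_n}(k_n)\cdots T_{\alpha_1}(k_1)$.

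Consider a merge $atb\to t[ab]$ inside $w$. The weights of $a$ and $b$ add up to the weight of $[ab]$, or to $0$ if $[ab]$ is empty. All other letters keep their weights. By \eqref{eq:rel} the merge does not change $T(w)$. Hence $T(w)=T(r)$ for some reduced word $r\eqG w$. By Proposition~\ref{prop:nf}, $r$ is empty exactly if $w\eqG1$. Lemma~\ref{lem:pp} now shows that
\[
w\eqG1\iff T(w)\,e=e .
\]

We are free to choose the maps $f_\alpha$ after seeing the input $w\in\Sigma^n$. Let
\[
f_\alpha(g)=4\cdot\min\{\,j\mid 0\le j\le n,\ \pi_\alpha(a_1\cdots a_j)=g\text{ in }G_\alpha\,\}
\]
whenever this set is non-empty, and extend $f_\alpha$ injectively to the countable group $G_\alpha$. The extension does not enter the weights of $w$. These satisfy $\abs{k_i}\le4n$, and they are computable in logspace from the word problems of the node groups.

Each $T_{\alpha_i}(k_i)$ multiplies the maximum norm by at most $(4n+1)^2$. So a non-zero entry of $T(w)e-e$ has $\Oh(n\log n)$ prime divisors. The $j$-th prime is $\Oh(j\log j)$ by Chebyshev's bound, so this entry is non-zero modulo some $m\le cn^2$, for a suitable constant $c$. For each $m\le cn^2$ in turn, we apply the $n$ maps to $e$ modulo $m$ and compare the result with $e$. This needs a constant number of registers of $\Oh(\log n)$ bits.
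\qed
\end{proof}

\section{Reduced words and geodesics}\label{sec:red}

\begin{theorem}\label{thm:red}
If every $G_\alpha$ has its word problem in logspace, then a reduced word for a given $w\in\Gamma^*$ can be computed in logspace.
\end{theorem}

Let $S_\alpha=G_A$, where $A$ consists of $\alpha$ and all nodes independent of $\alpha$. In a word $w=a_1\cdots a_n$, the \emph{wall} of an occurrence $a_i$ of type $\alpha$ is the pair
\[
(\alpha,\;a_1\cdots a_i\,S_\alpha).
\]
Every letter keeps its wall under swaps, because the letters independent of $\alpha$ lie in $S_\alpha$. We define a word $R(w)$ by one rule, applied to all walls of $w$ at once:
\begin{quote}\em
Multiply the letters on the wall from left to right. Put the product in place of the last of them and erase the others. Omit the product if it is $1$.
\end{quote}

\begin{lemma}\label{lem:wall}
The word $R(w)$ is reduced and $R(w)\eqG w$. Moreover, the wall of each letter in $R(w)$ is the wall of $w$ from which it was collected.
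\end{lemma}

\begin{proof}
This is clear for the empty word. Assume it for $r=R(w)$ and append a letter $a$ of type $\alpha$. Both in $wa$ and in $ra$ its wall is $H=(\alpha,rS_\alpha)$.

Suppose that no letter of $r$ lies on $H$. Then the letters of $w$ on $H$, if any, have product $1$, so $R(wa)=ra$. A redex in $ra$ would end with the new letter, and hence begin with a letter of $r$ on $H$. Thus $ra$ is reduced.

Otherwise $r=sbt$ with a letter $b$ on $H$, and $R(wa)=st[ba]$. From $sbS_\alpha=sbtS_\alpha$ we see that $t$ represents an element of $S_\alpha$. As $t$ is reduced, \eqref{eq:min} shows that each of its letters has type $\alpha$ or is independent of $\alpha$. The first letter of type $\alpha$ would form a redex with $b$, so there is none. Hence $r\equiv stb$. The word $st[ba]\eqG wa$ arises from the reduced word $stb$ by deleting the last letter or changing it within its type. This creates no redex and changes no wall.
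\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:red}]
Letters $a_i,a_j$ of type $\alpha$ with $i<j$ lie on the same wall if and only if $a_{i+1}\cdots a_j$ represents an element of $S_\alpha$. By Section~\ref{sec:not} this is an instance of the word problem of $G$. So Theorem~\ref{thm:wp} lets us print $R(w)$ in logspace.
\qed
\end{proof}

\begin{corollary}\label{cor:geo}
If geodesics over $\Sigma_\alpha$ are computable in logspace in every $G_\alpha$, then geodesics over $\Sigma$ are computable in logspace in $G$. The same holds for shortlex normal forms, for any linear order on $\Sigma$ and its restrictions to the $\Sigma_\alpha$.
\end{corollary}

\begin{proof}
Either hypothesis solves the word problems of the node groups. Compute a reduced word $b_1\cdots b_m$ for the input element $g$. Replace each $b_i$ by a geodesic $v_i$ in its node group (by the shortlex normal form in the second case), and let $v=v_1\cdots v_m$.

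Let $w$ be any geodesic for $g$. Write $w\equiv w_1\cdots w_\ell$ with as few blocks $w_i$ as possible, each a non-empty word over a single $\Sigma_\alpha$. The blocks are geodesics, so the $[w_i]$ are letters. The word $[w_1]\cdots[w_\ell]$ is reduced, since a redex would allow us to join two blocks. By Proposition~\ref{prop:nf} we have $\ell=m$, and after swapping independent blocks $[w_i]=b_i$. Hence $\abs{w_i}=\abs{v_i}$ for all $i$, and $v$ is a geodesic.

Now let $w$ and the $v_i$ be shortlex normal forms. If $w_i\ne v_i$, then writing $v_i$ into the positions of $w$ occupied by $w_i$ gives a lexicographically smaller geodesic for $g$, which is impossible. Hence $w\equiv v$, and $w$ is the least word with this property. We therefore obtain $w$ from $v$ greedily: among the unprinted letters with no unprinted dependent letter to their left, print the least, and repeat. There is at most one candidate of each type. The printed letters always form a cut of $v$, so $\abs L$ counters suffice to record them.
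\qed
\end{proof}

\section{Conjugacy}\label{sec:cp}

\begin{theorem}\label{thm:cp}
If every $G_\alpha$ has its conjugacy problem in logspace, then so does $G$.
\end{theorem}

This applies in particular to graph groups and right-angled Coxeter groups. The converses of Theorems~\ref{thm:wp} and~\ref{thm:cp} hold because each $G_\alpha$ is a retract of $G$. We first show that the conjugators we need can be found among cuts. The algorithm follows at the end of the section.

A reduced word $x$ is \emph{cyclically reduced} if it cannot be written as $x\equiv atb$ with letters $a,b$ of the same type. Equivalently, there is no $\alpha$ with $\abs x_\alpha\ge2$ such that all letters before the first and after the last letter of type $\alpha$ are independent of $\alpha$. This can be tested in logspace.

\begin{lemma}\label{lem:cyc}
Every reduced word $u$ has a cut $p$ such that the reduced words for $\ov p\,u\,p$ are cyclically reduced.
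\end{lemma}

\begin{proof}
By induction on $\abs u$ we find such a cut which omits the last letter of every type in $\al(u)$. If $u$ is cyclically reduced, take the empty cut. Otherwise, since cuts respect $\equiv$, we may assume $u=atb$ with $a,b$ of the same type. The word $u'=t[ba]\eqG\ov a\,u\,a$ is reduced and shorter than $u$. Its cut $p'$ given by induction omits $[ba]$, so it is a cut of $t$. Then $p=ap'$ is a cut of $u$ which omits $b$ and the last letter of every other type, and $\ov p\,u\,p\eqG\ov{p'}\,u'p'$.
\qed
\end{proof}

\begin{proposition}\label{prop:conj}
Let $(L,D)$ be connected and $\abs L\ge2$. Let $x,y$ be cyclically reduced with $\al(x)=L$. If $x\sim y$, then $xz\eqG zy$ for some cut $z$ of $x^{\abs L}$.
\end{proposition}

\begin{proof}
\emph{Powers of $x$ are reduced.}
A redex in $xx$ would run from the last letter of some type $\alpha$ in the first copy to the first letter of that type in the second. For $\abs x_\alpha\ge2$ this is excluded because $x$ is cyclically reduced. For $\abs x_\alpha=1$ it is excluded because a neighbor of $\alpha$ occurs in $x$. So $xx$ is reduced. Since $x$ contains every type, no redex has a whole copy of $x$ between its end letters. Hence
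\begin{equation}\label{eq:xx}
\text{if $xt$ is reduced, then so is $xxt$.}
\end{equation}
In particular, all powers of $x$ are reduced.

\smallskip
\emph{Some word $z$ satisfies $xz\equiv zy$.}
Let $xz_0\eqG z_0y$. Start with the reduced word $x\cdot x^{\abs{z_0}}$ and append the letters of $z_0$ one at a time, merging whenever a redex appears. Each step leaves a reduced word. It affects at most one old letter, namely the last one of the appended type. As $x^{\abs{z_0}}$ has at least $\abs{z_0}$ letters of each type, the first copy of $x$ is never touched. We obtain a reduced word $z=xt\eqG x^{\abs{z_0}+1}z_0$, and it satisfies $xz\eqG zy$.

By \eqref{eq:xx} the word $xz$ is reduced, so \eqref{eq:min} gives $\abs x_\alpha\le\abs y_\alpha$ for all $\alpha$. Thus $\al(y)=L$, and the same argument with $x$ and $y$ exchanged gives the opposite inequalities. Hence $\abs{xz}=\abs{zy}$, and $xz\equiv zy$ by \eqref{eq:min}.

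\smallskip
\emph{Removing a power of $x$ from $z$ leaves a cut of $x^{\abs L}$.}
Let $n=\abs z+\abs L$ and $k_\alpha=\abs z_\alpha$. Iteration gives $x^nz\equiv zy^n$, and cutting both sides at $k$ gives $x^n|_k\equiv z$. Put $\rho_\alpha=k_\alpha/\abs x_\alpha$. For neighbors $\alpha,\beta$, the projection $\pi=\pi_{\{\alpha,\beta\}}$ turns $x^nz\equiv zy^n$ into an equality of words. So $\pi(z)$ is a power of $\pi(x)$ followed by a prefix of $\pi(x)$, whence $\abs{\rho_\alpha-\rho_\beta}\le1$. Since $(L,D)$ is connected, all $\rho_\alpha$ lie between $m=\lfloor\min_\alpha\rho_\alpha\rfloor$ and $m+\abs L$. This means that $x^n|_k=x^mz'$ for a cut $z'$ of $x^{\abs L}$. Cancelling $x^m$ in $xz\eqG zy$ yields $xz'\eqG z'y$.
\qed
\end{proof}

We now prove Theorem~\ref{thm:cp} by induction on $\abs L$. For $\abs L\le1$ there is nothing to show. Let $\abs L\ge2$, and assume that conjugacy in $G_A$ is decidable in logspace for all $A\subsetneq L$. Only $1$ is conjugate to $1$, so the node groups have their word problems in logspace, and Theorems~\ref{thm:wp} and~\ref{thm:red} apply.

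\medskip
{\noindent\bf The conjugacy algorithm.}\\
{\bf Input:} $u,v\in\Sigma^*$. {\bf Question:} Is $u\sim v$?
\begin{enumerate}
\item If $(L,D)$ is disconnected, then $G=G_A\times G_{L\setminus A}$ for a component $A$. Decide conjugacy in both factors and stop.
\item Reduce $u$ and $v$. Try all their cuts to find cyclically reduced words $x\sim u$ and $y\sim v$ (Lemma~\ref{lem:cyc}). Let $A=\al(x)$ and $B=\al(y)$.
\item If $A=L$, accept if and only if $xz\eqG zy$ for some cut $z$ of $x^{\abs L}$ (Proposition~\ref{prop:conj}). If $A\ne L=B$, do the same with $x$ and $y$ exchanged.
\item If $A\ne L\ne B$, accept if and only if $\pi_A(y)$ is conjugate to $x$ in $G_A$ and to $y$ in $G_B$.
\end{enumerate}
Only the last step still needs justification. Its condition clearly implies $x\sim y$. Conversely, let $x\sim y$. Applying $\pi_A$ shows that $x$ and $\pi_A(y)$ are conjugate in $G_A$. Hence $y\sim\pi_A(y)$. Both elements lie in the retract $G_B$, so they are conjugate there.

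Every step uses a constant number of counters and calls logspace subroutines, and the depth of the calls depends only on $G$. This proves Theorem~\ref{thm:cp}.\qed

\section{Conclusion}

The transfer theorem of \cite{DK} follows from the uniqueness of reduced words and three constructions: integer weights for letters, the word $R(w)$, and cuts. Conjugacy in a node group is queried only at the base of the last induction. All three algorithms use that the graph is fixed, since they store $2\abs L$ residues or $\abs L$ counters. They give no logspace bound when the graph is part of the input; for that setting see \cite{Kausch,LSW}.

\end{document}
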